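\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\ox}{\otimes}
\newcommand{\dee}{\mathrm{d}}
\newcommand{\dP}{\mathrm{d}_\Psi}
\newcommand{\nr}{\overrightarrow{\nabla}}
\newcommand{\nl}{\overleftarrow{\nabla}}
\newcommand{\nh}{\widehat{\nabla}}
\newcommand{\ip}[2]{\langle #1\mathbin{|}#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}

\title{A short proof of the Weitzenb\"ock formula for Dirac spectral triples
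and $\theta$-deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a direct proof of the Mesland--Rennie Weitzenb\"ock formula for Dirac
spectral triples. It does without their hypothesis $\Psi(G)=G$, which turns out
to be automatic. We then recover their results on $\theta$-deformed manifolds
from two elementary lemmas. Once the deformed tensor products are identified with
the spaces of classical tensor fields, the Levi-Civita connection, its
curvatures and each term of the Weitzenb\"ock formula are equal to their
classical counterparts.
\end{abstract}

\tableofcontents
\parskip=6pt
\parindent=0pt

\section{Introduction}

This note simplifies the proofs of the main results of Mesland and Rennie in
\cite{MR}. These are the Weitzenb\"ock formula for Dirac spectral triples
\cite[Theorem 4.6]{MR}, and its application to $\theta$-deformations, together
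with the invariance of curvature under deformation \cite[Section 5]{MR}.

Every proof of such a formula splits the second covariant derivative into
symmetric and antisymmetric parts. For manifolds see \cite[Section II.8]{LM}, and
for a noncommutative version with a different Clifford relation see
\cite[Lemma 5.12]{BMB}. The proof in \cite{MR} recognises the symmetric part as
the Laplacian by moving the symmetrising projection $\Psi$ across an inner product
with the line element $G$. That step needs $\Psi=\Psi^*$ and the extra hypothesis
$\Psi(G)=G$, which is also imposed in \cite{MRP}. We observe that the Clifford
relation already says that the Laplacian is the symmetric part. The step and the
hypothesis both disappear, and what is left is the sum of two identities. The
original argument is brief, so the saving here is modest.

The saving is much larger for $\theta$-deformations. In \cite{MR} the deformed and
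classical structures are compared one at a time, through eleven lemmas, and the
connection is then identified by the uniqueness theorem of \cite{MRLC}. We use two
lemmas. The first says that bilinear identities between equivariant maps survive
deformation. The second, a frame argument, says that the deformed tensor products
are the usual spaces of tensor fields. After this, the classical maps themselves
satisfy the deformed definitions, and there is nothing to transport.

The principle that equivariant geometry survives a twist is not ours. It is
usually expressed by a monoidal equivalence, as in \cite{AS,BMT}, and
\cite[Proposition 7.4]{BMT} treats Ricci and scalar curvature in that way. For
toric manifolds see \cite{CDV,Liu}. Existence and uniqueness of the Levi-Civita
connection are proved in \cite{BGM} for free torus actions, in \cite{MRLC} for
arbitrary ones, and in \cite{BGG} for cocycle deformations of affine varieties.
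Our version of the principle needs no functors or coherence maps, and applies
directly to smooth sections and to actions that are not free. We also prove
existence and uniqueness of the connection, so that we take from \cite{MR,MRLC}
only the definitions and the basic facts needed to state them.

Section 2 fixes notation, Section 3 proves the Weitzenb\"ock formula, and
Section 4 treats $\theta$-deformations. Numbered references to \cite{MR} are to
the arXiv version.

\section{Background on forms and connections}

\subsection{Modules of forms}

Let $(\B,\H,\D)$ be a unital spectral triple, and put $\dee b=[\D,b]$. The
one-forms $\Omega^1\subset\mathbb{B}(\H)$ are the span of the operators
$a\,\dee b$. We write $\ox$ for the algebraic tensor product over $\B$,
$T^k=(\Omega^1)^{\ox k}$, and $m:T^2\to\mathbb{B}(\H)$ for multiplication. The
operator adjoint $\dag$ extends to $T^k$ by reversing the order of the factors.
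For a bimodule map $F$ defined on $T^2$, the symbols $F_{12},F_{23},\dots$ denote
$F$ acting on the indicated factors of a longer tensor product.

A \emph{Hermitian differential structure} \cite{MRLC} has two ingredients. The
first is a $\B$-valued right inner product on $\Omega^1$, for which the left
action is by adjointable operators and which has a finite \emph{frame}
$(\omega_j)$. This means that $\omega=\sum_j\omega_j\ip{\omega_j}{\omega}$ for all
$\omega$. The second is a self-adjoint idempotent bimodule map $\Psi$ on $T^2$
commuting with $\dag$. Its range is mapped by $m$ into Connes' junk two-forms, and
contains $\sum\dee a_i\ox\dee b_i$ whenever $\sum a_i\,\dee b_i=0$. Thus
\[
\dP:\Omega^1\to T^2,\qquad \dP(a\,\dee b)=(1-\Psi)(\dee a\ox\dee b)
\]
is well defined. We set
\[
G=\sum_j\omega_j\ox\omega_j^\dag,\qquad
\tr(\omega\ox\eta)=\ip{\omega^\dag}{\eta}=\ip{G}{\omega\ox\eta},\qquad
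e^\beta=\tr G .
\]
The line element $G$ does not depend on the frame, $\tr:T^2\to\B$ is a bimodule
map, and $e^\beta$ is taken to be invertible, as in \cite{MR}. A \emph{braiding}
is an invertible bimodule map $\sigma$ on $T^2$ with
$\dag\sigma=\sigma^{-1}\dag$.

\subsection{Connections and curvature}

Let $\nr:\Omega^1\to T^2$ be a right connection, and let
$\nabla^\X:\X\to\Omega^1\ox\X$ be a left connection on a left module $\X$. So
$\nr(\omega a)=(\nr\omega)a+\omega\ox\dee a$ and
$\nabla^\X(ax)=\dee a\ox x+a\nabla^\X x$. The formula
\[
\nh(\omega\ox x)=\nr\omega\ox x+\omega\ox\nabla^\X x
\]
defines a map $\nh:\Omega^1\ox\X\to T^2\ox\X$, since both $\omega a\ox x$ and
$\omega\ox ax$ are sent to
$\nr\omega\ox ax+\omega\ox\dee a\ox x+\omega\ox a\nabla^\X x$. In particular we
may take $\X=\Omega^1$ with the \emph{conjugate} left connection
$\nl=-\dag\,\nr\,\dag$.

\begin{defn}
The connection $\nr$ is a \emph{Levi-Civita connection} for the braiding $\sigma$
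if it is Hermitian, torsion-free and a $\dag$-bimodule connection, that is,
\[
\text{(H)}\ \ \nh G=0,\qquad
\text{(T)}\ \ (1-\Psi)\nr=-\dP,\qquad
\text{(B)}\ \ \sigma\nr=\nl .
\]
\end{defn}

\begin{rmk}
These conditions agree with the other formulations in \cite{MR}. Contracting
$\nh G$ with $\rho^\dag$ on the left and $\eta$ on the right gives
$\ip{\rho}{\nr\eta}-\ip{\nr\rho}{\eta}-\dee\ip{\rho}{\eta}$, so (H) is metric
compatibility. Given (H), the torsion tensor
$\sum_j\big((1-\Psi)_{23}(\nr\omega_j\ox\omega_j^\dag)
+\omega_j\ox\dP\omega_j^\dag\big)$ equals
$\sum_j\omega_j\ox\tau(\omega_j^\dag)$, where $\tau=\dP-(1-\Psi)\nl$ is left
linear. It therefore vanishes exactly when $\tau=0$, which is the conjugate
of (T).
\end{rmk}

The curvatures of $\nabla^\X$ and $\nr$ are
\begin{equation}\label{eq:curv}
R^\X=(1-\Psi)_{12}(1\ox\nabla^\X-\dP\ox1)\nabla^\X,\qquad
R=(1-\Psi)_{23}(\nr\ox1+1\ox\dP)\nr .
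\end{equation}
In each case the bracket becomes well defined on the balanced tensor product once
it is composed with $1-\Psi$. The Riemann tensor, Ricci tensor and scalar
curvature are
\begin{equation}\label{eq:ric}
\mathrm{Riem}=\sum_jR\omega_j\ox\omega_j^\dag,\qquad
\Ric=\tr_{34}\mathrm{Riem},\qquad r=\tr\Ric .
\end{equation}

\section{Weitzenb\"ock formula}

\subsection{Dirac spectral triples and the connection Laplacian}

When one-forms preserve a submodule $\X\subset\H$, we write
$c(\omega\ox x)=\omega x$ and $c_2(t\ox x)=m(t)x$ for $\omega\in\Omega^1$,
$t\in T^2$ and $x\in\X$. The following is \cite[Definitions 4.1 and 4.3]{MR}.

\begin{defn}\label{def:dirac}
A spectral triple with a Hermitian differential structure and a braiding $\sigma$
is a \emph{Dirac spectral triple} if:
\begin{enumerate}
\item $m\Psi(t)=e^{-\beta}m(G)\tr(t)$ for all $t\in T^2$;
\item $\H$ is the completion of a left inner product module $\X$ in the scalar
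product given by a positive functional $\phi$ on $\B$, and $\Omega^1$ preserves
$\X$;
\item $\D=c\,\nabla^\X$ on $\X$, for a left connection $\nabla^\X$;
\item $\D\,c=c_2\,\sigma_{12}\nh$ on $\Omega^1\ox\X$, where $\nh$ is formed from
$\nabla^\X$ and a Levi-Civita connection $\nr$ for $\sigma$.
\end{enumerate}
Its \emph{connection Laplacian} is
$\Delta^\X=e^{-\beta}m(G)\tr_{12}\nh\,\nabla^\X:\X\to\X$.
\end{defn}

\subsection{Proof of the formula}

\begin{thm}\label{thm:main}
Let $(\B,\H,\D)$ be a Dirac spectral triple with $m\sigma\Psi=m\Psi$. Then for all
$x\in\X$,
\[
\D^2x=\Delta^\X x+c\circ(m\circ\sigma\ox1)(R^\X x).
\]
\end{thm}

\begin{proof}
Put $\xi=\nh\,\nabla^\X x\in T^2\ox\X$. Then
\begin{align*}
\D^2x&=\D\,c(\nabla^\X x)=c_2\,\sigma_{12}\,\xi
 &&\text{by Conditions 3 and 4,}\\
\Delta^\X x&=c_2\Psi_{12}\,\xi=c_2\,\sigma_{12}\Psi_{12}\,\xi
 &&\text{by Condition 1 and }m\Psi=m\sigma\Psi,\\
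R^\X x&=(1-\Psi)_{12}\,\xi
 &&\text{by substituting (T) into \eqref{eq:curv}.}
\end{align*}
Apply $c_2\,\sigma_{12}=c\circ(m\circ\sigma\ox1)$ to the third line and add the
second.
\end{proof}

\begin{rmk}
The further hypothesis $\Psi(G)=G$ of \cite[Theorem 4.6]{MR} was not used. In fact
it follows from Condition 1. Let $u=(1-\Psi)G$ and
$a=\ip{u}{u}=\ip{G}{u}=\tr u$. Condition 1 with $t=u$ gives $m(G)a=0$. Since
$m(G)=\sum_j\omega_j\omega_j^\dag$, we get $\omega_j^\dag a=0$ for all $j$. The
$\omega_j^\dag$ generate $\Omega^1$ as a left module, so $ua=0$. Hence
$a^2=\ip{u}{ua}=0$, and $u=0$.
\end{rmk}

\section{Connections and curvature for $\theta$-deformations}

\subsection{Background and notation}

Let $S$ be a Dirac bundle over a compact Riemannian manifold $(M,g)$, and let
$\mathbb{T}^2$ act smoothly on $M$ and $S$, preserving all the structure. In this
section symbols without a subscript $\theta$ refer to the classical triple
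$(C^\infty(M),L^2(M,S),\D)$. We write $*$ for its involution and keep $\dag$ for
the deformed one.

Thus $\X=\Gamma(S)$, and $T^k$ consists of the smooth complex covariant
$k$-tensor fields. We have $\omega^*=-\bar\omega$ and $\tr=-g$, the braiding
$\sigma$ is the flip, and $\Psi=(1+\sigma)/2$. The Riemannian connection, with the
direction of differentiation in the last or the first slot, gives $\nr$ or $\nl$.
It satisfies (H), (T) and (B). The axioms of a Dirac bundle
\cite[Section II.5]{LM} give Definition \ref{def:dirac}, with
$m(G)=e^\beta=\dim M$. All these maps are equivariant and continuous for the
$C^\infty$ topology.

A smooth section $u$ of an equivariant vector bundle has a Fourier series
$u=\sum_{n\in\mathbb{Z}^2}u_n$, whose terms decay rapidly in every $C^l$ norm. We
call $u$ \emph{homogeneous of degree $n$} if $u=u_n$. Fix $\theta\in\mathbb{R}$
and put $\chi(k,n)=e^{i\theta k_2n_1}$. Define
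\begin{equation}\label{eq:star}
u\star v=\sum_{k,n}\chi(k,n)\,u_k\ox v_n,\qquad
u^\dag=\sum_n\chi(n,n)\,(u_n)^*,
\end{equation}
the first for sections of any two equivariant bundles and the second for tensor
fields. Functions count as sections of the trivial line bundle. Both operations
are continuous. Since $\chi$ is a bicharacter, $\star$ is associative,
$(u\star v)^\dag=v^\dag\star u^\dag$, and $u\star v=u\ox v$ if $u$ or $v$ is
invariant.

The $\theta$-deformed spectral triple \cite{CL,R} has algebra
$\B_\theta=(C^\infty(M),\star,\dag)$, acting by $x\mapsto a\star x$, and the same
$\H$ and $\D$. Its one-forms are the space $\Omega^1$, with bimodule structure
$\star$ and differential $\dee$, acting by $x\mapsto c(\omega\star x)$. We write
$\ox_\theta$ for the algebraic tensor product over $\B_\theta$. The braided
Hermitian differential structure is that of \cite[Section 6.1]{MRLC}, namely
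\[
\ip{\omega}{\eta}_\theta=\tr(\omega^\dag\star\eta),\qquad
\sigma_\theta(\omega\ox_\theta\eta)
=\frac{\chi(k,n)}{\chi(n,k)}\,\eta\ox_\theta\omega,\qquad
\Psi_\theta=\frac{1+\sigma_\theta}{2},
\]
where in the middle formula $\omega$ and $\eta$ have degrees $k$ and $n$.

\subsection{Deformed tensors are classical tensors}

\begin{lemma}\label{lem:rule}
Let $F_i,P_i,Q_i$ (finitely many) and $P$ be continuous equivariant linear maps
between spaces of sections.
\begin{enumerate}
\item[(a)] If $\sum_iF_i(P_iu\ox Q_iv)=0$ for all $u,v$, then
$\sum_iF_i(P_iu\star Q_iv)=0$ for all $u,v$.
\item[(b)] On tensor fields, $(Pu^\dag)^\dag=(Pu^*)^*$. If $u$ is homogeneous,
then $Pu\star u^\dag=Pu\ox u^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
By continuity we may take $u,v$ homogeneous, of degrees $k,n$. In (a), replacing
$\ox$ by $\star$ multiplies every term by the same number $\chi(k,n)$. In (b) the
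phases are $\overline{\chi(k,k)}\chi(-k,-k)=1$ and $\chi(k,-k)\chi(k,k)=1$.
\end{proof}

Every equivariant Hermitian bundle has a finite frame of homogeneous sections.
Indeed, finite Fourier sums are dense, so by compactness finitely many homogeneous
sections $s_j$ span every fibre. The endomorphism
$p=\sum_j|s_j\rangle\langle s_j|$ is invariant, positive and invertible, and
$(p^{-1/2}s_j)$ is such a frame. Density also shows that the differentials of
homogeneous functions span every cotangent space.

Fix a homogeneous frame $(\omega_j)$ of $\Omega^1$. By Lemma \ref{lem:rule}(b),
$\sum_j\omega_j\star\omega_j^\dag=G$. As $G$ is invariant, the classical
identities $u=\tr_{23}(G\ox u)$ and $\omega=\tr_{12}(\omega\ox G)$ hold with
$\star$ in place of $\ox$. By associativity and Lemma \ref{lem:rule}(a) they read
\begin{equation}\label{eq:frame}
u=\sum_j\omega_j\star\tr_{12}(\omega_j^\dag\star u),\qquad
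\omega=\sum_j\tr(\omega\star\omega_j)\star\omega_j^\dag .
\end{equation}
Here $\omega\in\Omega^1$ and $u\in\Omega^1\ox\Gamma(E)$, for any equivariant
bundle $E$. In particular $(\omega_j)$ is a frame for $\ip{\cdot}{\cdot}_\theta$.

\begin{lemma}\label{lem:tensor}
The map $\omega\ox_\theta v\mapsto\omega\star v$ is a bijection
$\Omega^1\ox_\theta\Gamma(E)\to\Omega^1\ox\Gamma(E)$.
\end{lemma}

\begin{proof}
It is well defined because $\star$ is associative. By \eqref{eq:frame}, the map
$u\mapsto\sum_j\omega_j\ox_\theta\tr_{12}(\omega_j^\dag\star u)$ is a right
inverse. It is also a left inverse, since it sends $\omega\star v$ to
$\sum_j\omega_j\ox_\theta\tr(\omega_j^\dag\star\omega)\star v
=\omega\ox_\theta v$.
\end{proof}

Applying the lemma repeatedly, \emph{we identify $T^k_\theta$ with $T^k$ and
$T^k_\theta\ox_\theta\X$ with $T^k\ox\X$}. Then $\ox_\theta$ becomes $\star$, and
the involution on $T^k_\theta$ is given by \eqref{eq:star}. The comparison maps
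called $T_\theta$ and $H_\theta$ in \cite{MR} become identity maps.

\begin{prop}\label{prop:same}
Under this identification the following hold.
\begin{enumerate}
\item[(a)] The deformed versions of $G$, $\tr$, $\sigma$, $\Psi$, $\dP$, $c$ and
$c_2$ equal the classical ones. This remains true when $\tr$, $\sigma$, $\Psi$ or
$c$ acts on two adjacent factors of a longer product.
\item[(b)] The classical maps $\nr$, $\nl$ and $\nabla^\X$ are connections over
$\B_\theta$, and the first two are conjugate for $\dag$.
\item[(c)] The maps $\nh$ and the curvatures of these three connections are the
same whether they are formed over $\B$ or over $\B_\theta$.
\end{enumerate}
\end{prop}

\begin{proof}
We have seen the claim for $G$. For $\tr$ and $c$ it is the definition. For
$\omega,\eta$ of degrees $k,n$ we have
\[
\sigma(\omega\star\eta)=\chi(k,n)\,\eta\ox\omega
=\frac{\chi(k,n)}{\chi(n,k)}\,\eta\star\omega ,
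\]
which gives the claim for $\sigma$ and $\Psi$. Conjugacy is
Lemma \ref{lem:rule}(b).

Every other assertion is a classical identity with $\ox$ replaced by $\star$, and
so is an instance of Lemma \ref{lem:rule}(a). Explicitly, for
$F\in\{\tr,\sigma,\Psi,c\}$ we obtain
\begin{gather*}
(F\ox1)(u\star v)=Fu\star v,\qquad (1\ox F)(u\star v)=u\star Fv,\qquad
\dP(a\star\dee b)=(1-\Psi)(\dee a\star\dee b),\\
\nr(\omega\star a)=\nr\omega\star a+\omega\star\dee a,\qquad
\nabla^\X(a\star x)=\dee a\star x+a\star\nabla^\X x,\\
\nh(\omega\star x)=\nr\omega\star x+\omega\star\nabla^\X x,
\end{gather*}
and likewise with $(\Omega^1,\nl)$ in place of $(\X,\nabla^\X)$. The case of
$c_2=c(1\ox c)$ follows. For $R^\X$, the classical operator
$K=(1-\Psi)_{12}(1\ox\nabla^\X-\dP\ox1)$ satisfies
\[
K(\omega\star x)=(1-\Psi)_{12}(\omega\star\nabla^\X x)-\dP\omega\star x,
\]
so it is also the deformed operator. The same argument applies to the operator
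preceding $\nr$ in the formula \eqref{eq:curv} for $R$.
\end{proof}

\subsection{The Levi-Civita connection}

The next result contains \cite[Theorem 5.12]{MR}. Uniqueness, and its reduction
to a central symmetric three-tensor, are due to \cite{MRLC}. We include a proof so
that nothing rests on the general theory developed there.

\begin{thm}\label{thm:LC}
The classical connection $\nr$ is the unique Levi-Civita connection over
$\B_\theta$ for the braiding $\sigma_\theta$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:same}, the deformed equations (H), (T) and (B) for $\nr$
are the classical ones, so they hold.

Let $\nr+A$ be another Levi-Civita connection. Then $A$ is right
$\B_\theta$-linear, and by (T) its values are symmetric. By (B), $A=\sigma A$ is
also the difference of the two conjugate connections, so $A$ is left linear. Now
(H) gives
\[
t:=\sum_jA\omega_j\star\omega_j^\dag=-\sum_j\omega_j\star A\omega_j^\dag .
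\]
The first sum is symmetric in its first two slots and the second in its last two,
so $t$ is totally symmetric. Since $t=(A\ox_\theta1)G$ and $G$ is central, and by
\eqref{eq:frame},
\[
b\star t=t\star b,\qquad
\tr_{34}(t\star\omega)=A\omega=-\tr_{12}(\omega\star t).
\]
Take $b$ homogeneous of degree $k$ and $\omega=\dee b$. In degree $k+n$ these
equations say
\[
\big(\chi(k,n)-\chi(n,k)\big)\,b\,t_n=0,\qquad
\big(\chi(k,n)+\chi(n,k)\big)\tr_{12}(\dee b\ox t_n)=0 .
\]
The two scalars cannot both vanish. If the first is nonzero, then $b$, and hence
$\dee b$, vanishes on the open set where $t_n\neq0$. So
$\tr_{12}(\dee b\ox t_n)=0$ in either case. The forms $\dee b$ span every
cotangent space, so $t_n=0$ for all $n$. Thus $t=0$ and $A=0$.
\end{proof}

\subsection{Invariance of the curvature}

The following is \cite[Theorem 5.14]{MR}, read through our identification.

\begin{thm}\label{thm:curv}
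The Levi-Civita connection over $\B_\theta$ satisfies
\[
R_\theta=R,\qquad \mathrm{Riem}_\theta=\mathrm{Riem},\qquad
\Ric_\theta=\Ric,\qquad r_\theta=r .
\]
The same holds with the curvature of $\nl$ in place of $R$, when \eqref{eq:ric}
is computed in a homogeneous frame.
\end{thm}

\begin{proof}
For either connection, $R_\theta=R$ by Theorem \ref{thm:LC} and
Proposition \ref{prop:same}(c). By Lemma \ref{lem:rule}(b),
$\sum_jR\omega_j\star\omega_j^\dag=\sum_jR\omega_j\ox\omega_j^*$. The contractions
in \eqref{eq:ric} are unchanged by Proposition \ref{prop:same}(a).
\end{proof}

\subsection{The deformed Weitzenb\"ock formula}

Our last result collects Proposition 5.17, Theorem 5.18, Proposition 5.20 and
Corollary 5.21 of \cite{MR}.

\begin{thm}
With the connections $\nr$ and $\nabla^\X$, the triple $(\B_\theta,L^2(M,S),\D)$
is a Dirac spectral triple, and
\[
\D^2=\Delta^\X_\theta+c_\theta\circ(m_\theta\circ\sigma_\theta\ox1)R^\X_\theta .
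\]
Each of the two terms on the right equals its classical counterpart. If $S$ is the
spinor bundle, the second term is multiplication by $\kappa/4$, where $\kappa$ is
the scalar curvature of $(M,g)$ in its usual normalisation.
\end{thm}

\begin{proof}
We have $m_\theta(G)x=c_2(G\star x)=c_2(G\ox x)=(\dim M)x$ and
$e^{\beta_\theta}=\tr G=\dim M$. So Condition 1 of Definition \ref{def:dirac}
reads $c_2\Psi_{12}=\tr_{12}$. This and Conditions 3 and 4 are equations between
maps which are unchanged by Proposition \ref{prop:same}, so they hold.

For Condition 2, view the fibre metric as a map $h:S\ox\overline S\to\mathbb{C}$.
For $y\in\X$ define $y^\dag\in\Gamma(\overline S)$ by \eqref{eq:star} with
$y^*=\bar y$, and put $(x|y)_\theta=h(x\star y^\dag)$. This is left
$\B_\theta$-linear in $x$, and $(x|y)_\theta^\dag=(y|x)_\theta$. If $(x_j)$ is a
homogeneous frame of $\X$, then $\sum_jx_j^\dag\star x_j=\sum_j\bar x_j\ox x_j$ is
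invariant and represents the identity of $S$. Inserting it between $x$ and
$x^\dag$ gives
\[
(x|x)_\theta=\sum_j(x|x_j)_\theta\star(x|x_j)_\theta^\dag\geq0 .
\]
Let $\phi=\int_M$. Only pairs of Fourier components of equal degree contribute to
$\phi((x|y)_\theta)$, and for these the phase is $1$. So $\phi((x|y)_\theta)$ is
the usual $L^2$ product, which also shows that $(\cdot|\cdot)_\theta$ is definite.
In the same way $\phi(a\star a^\dag)=\int_M|a|^2$, so $\phi$ is positive. One-forms
preserve $\X$ by construction.

Since $\sigma_\theta\Psi_\theta=\Psi_\theta$, Theorem \ref{thm:main} gives the
formula. Its two terms are $\tr_{12}\nh\,\nabla^\X$ and $c_2\,\sigma_{12}R^\X$,
which are unchanged by Proposition \ref{prop:same}. For the spinor bundle, the
classical Lichnerowicz formula $\D^2=\nabla^*\nabla+\kappa/4$
\cite[Theorem II.8.8]{LM} identifies the second term. As $\kappa$ is invariant,
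$\kappa x=\kappa\star x$.
\end{proof}

\end{document}
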